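\documentclass[12pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\title{Sums of squares that are not locally solvable in hyperfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Exe}[Def]{Example}
\theoremstyle{plain}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Teo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\del}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}[1]{{}^{t}#1}
\newcommand{\Char}{\operatorname{Char}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

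\begin{document}

\begin{abstract}
We construct, in every dimension $n\geq 3$, a sum of squares of real-analytic vector fields that satisfies H\"ormander's condition at step two and is not locally solvable in Sato's hyperfunctions. The right-hand side for which there is no solution is explicit, is supported at one point, and is a Gevrey ultradistribution of every order $s<3/2$. This order is sharp: the operator is locally solvable in ultradistributions of order $s$ if and only if $s\geq 3/2$. In the plane we construct a formally self-adjoint hypoelliptic operator that is not locally solvable in hyperfunctions. Thus the classical passage from hypoellipticity to solvability of the transpose holds for hyperfunctions only in dimension one.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this work is to decide whether H\"ormander's operators are locally solvable in the space of hyperfunctions. Let $X_1,\dots,X_d$ be real vector fields with real-analytic coefficients whose iterated brackets span $\R^n$ at the origin, and consider the equation
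\begin{equation}\label{sos}
(X_1^2+\dots+X_d^2)\,u=f .
\end{equation}
Near the origin it has a real-analytic solution if $f$ is real-analytic, by the Cauchy--Kovalevskaya theorem. It has a smooth solution if $f$ is smooth and a distribution solution if $f$ is a distribution, by H\"ormander's theorem \cite{Ho67}. The regularity theorem of Derridj and Zuily \cite{DZ} and duality give the same conclusion for Gevrey ultradistributions of large order.

We show that the corresponding statement for hyperfunctions is false. For every $n\geq3$ we construct vector fields that span $\R^n$ together with their first brackets, and a hyperfunction $f$ supported at the origin, such that \eqref{sos} has no hyperfunction solution in any neighborhood of the origin (Theorem~\ref{main} and Corollary~\ref{pure}). We also find where solvability is lost on the Gevrey scale. Every ultradistribution of order $s\geq 3/2$ is locally the image of an ultradistribution of the same order, whereas our $f$ is an ultradistribution of every order $s<3/2$.

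In dimension three the construction starts from the sub-Laplacian of the Heisenberg group $\{\Im w=|z|^2\}$, to which we add the squares of the two infinitesimal CR automorphisms of weight one. The resulting operator $Q$ preserves CR functions, and
\begin{equation}\label{introODE}
Q\big(z^kF(w)\big)=4i\,z^k\Big[\big(1+(2k+1)w^2\big)F'(w)+k(2k+1)\,wF(w)\Big].
\end{equation}
The singular points of these ordinary differential operators tend to $0$ as $k\to\infty$. This produces rational functions which $Q$ maps to polynomials and whose poles approach the real domain at the origin and nowhere else. Such functions can be paired with a hyperfunction solution without any cutoff, and they obstruct the solvability of the transpose of $Q$.

A similar mechanism gives a formally self-adjoint hypoelliptic operator in $\R^2$, of order six, that is not locally solvable in hyperfunctions (Theorem~\ref{plane}). There is no example in dimension one, because every nonzero ordinary differential operator with real-analytic coefficients is surjective on hyperfunctions \cite{Ko71}.

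We recall that Schapira \cite{Sch} gave first order equations without hyperfunction solutions; these are of the kind that already fail to be solvable in distributions. For operators with multiple characteristics, solvability in hyperfunctions is often the easier property. For instance, Bony and Schapira \cite{BS} solve weakly hyperbolic equations with no condition on the lower order terms. Cordaro and Tr\'epreau \cite{CT} characterized solvability in hyperfunctions by an a priori inequality, and proved that it holds when the analytic singularities of the transposed equation cannot be confined to a compact set. Wakabayashi \cite{W03,W06} obtained such results for pseudodifferential operators. In particular, \eqref{sos} is solvable in hyperfunctions whenever the transposed operator is analytic hypoelliptic. This hypothesis is not always satisfied, as the examples of Baouendi and Goulaouic \cite{BG} and M\'etivier \cite{Me} show, and then analytic hypoellipticity gives no information on solvability. The regularity of hyperfunction and ultradistribution solutions of \eqref{sos} has since been studied by Cordaro and Hanges \cite{CH}, Cordaro and F\"urd\"os \cite{CF}, and de Lessa Victor and Ragognette \cite{VR}. To our knowledge, it was not known whether an operator that is hypoelliptic together with its transpose can fail to be locally solvable in hyperfunctions.

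The duality argument that we use goes back to \cite{Sch,CT}. The idea of looking for analytic solutions without a common complex domain is that of Oleinik and Radkevich \cite{OR}, who used it to disprove analytic hypoellipticity. What is new here is the construction of hypoelliptic operators for which the loss of a common domain takes place at a single point.

The paper is arranged as follows. Section~\ref{prelim} collects the facts that we need about hyperfunctions and ultradistributions, and Section~\ref{obstruction} derives a necessary condition for solvability. In Section~\ref{operator} we define the sum of squares, state the main theorem and construct the rational solutions. The theorem is proved in Section~\ref{proofmain}. Section~\ref{secplane} treats the plane. In the Appendix we show how to remove lower order terms from a H\"ormander operator.

We write $B_r$ for the open ball of $\R^n$ with center $0$ and radius $r$, and $\tr P$ for the transpose of $P$. The norm and the inner product of $L^2(\R^n)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. The letter $C$ denotes constants that may change from line to line.

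\section{Preliminaries}\label{prelim}

For a compact set $K\subset\R^n$ let $K_\delta$ be its open $\delta$-neighborhood in $\C^n$. Let $\OO(K)$ be the space of germs of holomorphic functions on $K$, with its inductive limit topology. Entire functions are dense in it.

\begin{Def}[Analytic Functionals]
The space $\OO'(K)$ of analytic functionals carried by $K$ is the dual of $\OO(K)$. Thus, for $\mu\in\OO'(K)$ and every $\delta>0$,
\begin{equation}\label{carried}
|\mu(h)|\leq C_\delta\sup_{K_\delta}|h|,\qquad h\in\OO(K_\delta).
\end{equation}
\end{Def}

We use Martineau's description of the sheaf $\BB$ of hyperfunctions, as presented in \cite[Chapter IX]{Ho1}. If $U$ is bounded and open, then $\BB(U)=\OO'(\overline U)/\OO'(\del U)$. An operator $P$ with real-analytic coefficients near $\overline U$ acts on representatives by $(P\mu)(h)=\mu(\tr Ph)$. The hyperfunctions supported at the origin are the elements of $\OO'(\{0\})$, that is, the functionals
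\begin{equation}\label{point}
f(h)=\sum_\alpha c_\alpha\frac{\del^\alpha h(0)}{\alpha!},\qquad
\sum_\alpha|c_\alpha|R^{|\alpha|}<\infty\quad\text{for every }R>0 .
\end{equation}
The sums on the right are norms that make $\OO'(\{0\})$ a Fr\'echet space.

For $s>1$ let $G^s_0(K)$ be the space of smooth functions $h$ supported in $K$ such that $\sup|\del^\alpha h|\leq CR^{|\alpha|}|\alpha|!^s$ for some $C,R>0$ and all $\alpha$. With its inductive limit topology it is a DFS space. An ultradistribution of order $s$ in $U$ is a linear form on $\bigcup_{K\subset U}G^s_0(K)$ that is continuous on each $G^s_0(K)$. These form a subsheaf $\DD'_s$ of $\BB$. The embedding commutes with differential operators with real-analytic coefficients, and it sends an ultradistribution with compact support to its restriction to real-analytic functions. For all this see \cite{Ko73}.

\begin{Def}[Local Solvability]
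Let $\mathcal S$ be one of the sheaves $\DD'$, $\DD'_s$, $\BB$. We say that $P$ is locally solvable in $\mathcal S$ at a point if $P$ maps the space of germs of $\mathcal S$ at that point onto itself.
\end{Def}

The neighborhood in which the solution exists is allowed to depend on the right-hand side. Hence the failure of this property rules out solvability in every fixed neighborhood too.

Two regularity theorems will be used. The first is H\"ormander's \cite{Ho67}: an operator $\sum V_j^2+V_0+c$, where the $V_j$ are smooth real vector fields whose iterated brackets span at every point, is hypoelliptic. The second is \cite[Theorem 8.6.1]{Ho1}: if $Q$ has real-analytic coefficients and $WF_s$ denotes the Gevrey wave-front set of order $s$, then
\begin{equation}\label{ellreg}
WF_s(u)\subset WF_s(Qu)\cup\Char Q,\qquad u\in\DD'.
\end{equation}

\section{An obstruction to solvability in hyperfunctions}\label{obstruction}

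In this section $P$ is a differential operator with polynomial coefficients in $\R^n$, $n\geq 2$. The next lemma is the elementary half of the duality method of \cite{Sch,CT}.

\begin{Lem}\label{duality}
Let $f\in\OO'(\{0\})$ and suppose that $Pu=f$ for some $u\in\BB(B_r)$. Then for every $\delta>0$ there is $C>0$ such that
\begin{equation}\label{apriori}
|f(\varphi)|\leq C\Big(\sup_{(\overline{B_r})_\delta}|\tr P\varphi|+\sup_{(\del B_r)_\delta}|\varphi|\Big)
\end{equation}
for every real-analytic function $\varphi$ on $\R^n$ such that $\tr P\varphi$ is a polynomial and $\varphi$ extends holomorphically to $(\del B_r)_\delta$.
\end{Lem}

\begin{proof}
Let $\mu\in\OO'(\overline{B_r})$ represent $u$. Then $\mu_1=P\mu-f$ belongs to $\OO'(\del B_r)$, and
\[
f(\varphi)=\mu(\tr P\varphi)-\mu_1(\varphi),\qquad\varphi\in\OO(\overline{B_r}).
\]
Apply \eqref{carried} to $\mu$ and to $\mu_1$.
\end{proof}

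\begin{Def}[Pinching Sequences]\label{pinch}
A sequence $(\varphi_m)$ of real-analytic functions on $\R^n$ will be called a \emph{pinching sequence} for $\tr P$ if:
\begin{enumerate}
\item each $\tr P\varphi_m$ is a polynomial;
\item for every $r>0$ there is $\delta>0$ such that $\varphi_m$ extends holomorphically to $(\del B_r)_\delta$ for all large $m$;
\item the radius of the largest polydisc centered at $0$ on which the Taylor series of $\varphi_m$ converges tends to $0$.
\end{enumerate}
\end{Def}

\begin{Pro}\label{meagre}
If $\tr P$ has a pinching sequence, then the set of all $f\in\OO'(\{0\})$ for which $Pu=f$ has a hyperfunction solution in some neighborhood of $0$ is meagre in $\OO'(\{0\})$. In particular, $P$ is not locally solvable in $\BB$ at the origin.
\end{Pro}

\begin{proof}
It suffices to show that the set $\mathcal F_r$ of those $f$ for which there is a solution in $B_r$ is meagre for each $r=1,\frac12,\frac13,\dots$. By (2), we can choose $\delta$ and $m_0$ such that, for $\varphi=\varphi_m$ and $m\geq m_0$, the sum in parentheses in \eqref{apriori} is bounded by a number $a_m\in(0,\infty)$. By Lemma~\ref{duality}, the continuous linear forms $f\mapsto f(\varphi_m)/a_m$, $m\geq m_0$, are bounded at each point of $\mathcal F_r$. If $\mathcal F_r$ were not meagre, they would be equicontinuous, by the Banach--Steinhaus theorem. In view of \eqref{point}, there would be $C,R>0$ with
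\[
|\del^\alpha\varphi_m(0)|\leq Ca_mR^{|\alpha|}\alpha!\qquad\text{for all $\alpha$ and all $m\geq m_0$}.
\]
This contradicts (3).
\end{proof}

The following example is not hypoelliptic, but it shows the phenomenon in its simplest form.

\begin{Exe}
In $\R^2$ put $z=x_1+ix_2$, $Y=|z|^2(x_1\del_{x_2}-x_2\del_{x_1})$ and $P=1+Y$. The operator $\tr P=1-Y$ is an automorphism of $C_c^\infty(\R^2)$, with inverse
\[
g\longmapsto\int_0^\infty e^{-\sigma}g\big(e^{i\sigma|z|^2}z\big)\dd\sigma .
\]
So $P$ is an automorphism of $\DD'(\R^2)$. On the other hand, $\varphi_m=z^m/(1-im|z|^2)$ satisfies $\tr P\varphi_m=z^m$ and is a pinching sequence. Hence $P$ is not locally solvable in $\BB$ at the origin.
\end{Exe}

\section{A sum of squares with rational solutions}\label{operator}

\subsection{The operator and the main theorem}

Let $n\geq3$. We write the coordinates of $\R^n$ as $(x_1,x_2,y,t)$, where $y\in\R^{n-3}$ is absent if $n=3$, and we put
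\[
z=x_1+ix_2,\qquad w=t+i\big(|z|^2+|y|^2\big),\qquad T=\del_t .
\]
Since $z$ and $w$ are polynomials in the coordinates, they extend to $\C^n$, and we keep the same names for the extensions. Consider the complex vector field
\[
M=w\,\del_z-2i\bar z^2\,\del_{\bar z}-i\bar z\;y\cdot\del_y-i\bar z\bar w\,T
\]
and the $2n-2$ real vector fields
\begin{gather*}
V_1=\del_{x_1}+2x_2T,\qquad V_2=\del_{x_2}-2x_1T,\qquad V_3=M+\overline M,\qquad V_4=i(M-\overline M),\\
V_{2l+3}=\del_{y_l},\qquad V_{2l+4}=2y_lT,\qquad 1\leq l\leq n-3 .
\end{gather*}
When $n=3$ we have
\begin{align*}
V_3&=(t-4x_1x_2)\del_{x_1}+(3x_1^2-x_2^2)\del_{x_2}-2(x_2t+x_1|z|^2)\del_t,\\
V_4&=(x_1^2-3x_2^2)\del_{x_1}+(t+4x_1x_2)\del_{x_2}+2(x_1t-x_2|z|^2)\del_t .
\end{align*}
Since $[V_1,V_2]=-4T$, the $V_j$ and their first brackets span $\R^n$ everywhere. We define
\begin{equation}\label{defP}
Q=\sum_{j=1}^{2n-2}V_j^2,\qquad P=\tr Q=\sum_{j=1}^{2n-2}(V_j+\operatorname{div}V_j)^2 .
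\end{equation}
Both operators have real polynomial coefficients, and both are hypoelliptic.

\begin{Teo}\label{main}
Let $n\geq3$ and let $P$ be given by \eqref{defP}.
\begin{enumerate}
\item There is a hyperfunction $f$, supported at the origin and belonging to $\DD'_s$ for every $s\in(1,3/2)$, such that $Pu=f$ has no hyperfunction solution in any neighborhood of the origin.
\item The $f\in\OO'(\{0\})$ for which such a solution exists form a meagre set.
\item For every $s\geq3/2$, $P$ is locally solvable in $\DD'_s$ at the origin.
\end{enumerate}
\end{Teo}

The proof occupies Section~\ref{proofmain}. The lower order terms of $P$ can be removed.

\begin{Cor}\label{pure}
For every $n\geq3$ there are real vector fields $X_1,\dots,X_{2n-2}$, real-analytic near $0\in\R^n$ and spanning $\R^n$ together with their first brackets, such that all the conclusions of Theorem~\ref{main} hold for $X_1^2+\dots+X_{2n-2}^2$. In particular, this operator is not locally solvable in $\BB$ at the origin, and it is locally solvable there in $\DD'_s$ if and only if $s\geq3/2$.
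\end{Cor}

\begin{proof}
We have $V_1x_1=1$ and $(V_jx_1)(0)=0$ for $j\geq2$. Lemma~\ref{normalform} in the Appendix gives vector fields $X_j$, obtained from the $V_j$ by an invertible real-analytic matrix, and positive real-analytic functions $a,\rho$ such that $\sum X_j^2u=aP(\rho u)$. The spanning property is preserved by such a change of generators. Multiplication by $a$ or by $\rho$ is an automorphism of $\OO'(\{0\})$ and of the germs of $\BB$ and $\DD'_s$.
\end{proof}

\subsection{Reduction to ordinary differential equations}

\begin{Lem}\label{reduction}
Let $k\geq0$ be an integer and let $F$ be holomorphic near the closed upper half-plane. Then
\[
Q\big(z^kF(w)\big)=2i\,z^k\Big[(n-1)F'(w)+2(2k+1)\big(w^2F'(w)+kwF(w)\big)\Big].
\]
\end{Lem}

\begin{proof}
Write $\Phi=z^kF(w)$, and let $\Phi_z,\Phi_w$ be its derivatives as a holomorphic function of $(z,w)$. Put
\[
L=\tfrac12(V_1-iV_2)=\del_z+i\bar zT .
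\]
Then $\overline Lz=\overline Lw=0$ and $L\Phi=\Phi_z+2i\bar z\Phi_w$. Therefore
\[
(V_1^2+V_2^2)\Phi=2(L\overline L+\overline LL)\Phi=4i\Phi_w .
\]
For each $l$ we have $(\del_{y_l}^2+4y_l^2T^2)\Phi=2i\Phi_w$. These terms add up to $2i(n-1)z^kF'$.

Next, $Mz=w$ and $\overline Mz=2iz^2$, while
\begin{align*}
Mw&=i\bar z(w-\bar w)+2\bar z(|z|^2+|y|^2)=0,\\
\overline Mw&=iz(w+\bar w)-2z(|z|^2+|y|^2)=2izw .
\end{align*}
Thus $M(z^kF)=kz^{k-1}wF$ and $\overline M(z^kF)=2iz^{k+1}(kF+wF')$. Composing,
\[
M\overline M\Phi=2i(k+1)z^kw(kF+wF'),\qquad \overline MM\Phi=2ik\,z^kw(kF+wF').
\]
Since $V_3^2+V_4^2=2(M\overline M+\overline MM)$, the lemma follows.
\end{proof}

For $m\geq1$ consider the rational function
\begin{equation}\label{defG}
G_m(\sigma)=\frac{m}{(1+\sigma^2)^m}\int_i^\sigma(1+\zeta^2)^{m-1}\dd\zeta ,
\end{equation}
which satisfies
\begin{equation}\label{odeG}
(1+\sigma^2)G_m'+2m\sigma G_m=m .
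\end{equation}

\begin{Lem}\label{lemG}
The function $G_m$ is holomorphic in $\C\setminus\{-i\}$, and $|G_m(\sigma)|\leq1$ when $|\sigma|\geq3$. Each even Taylor coefficient of $G_m$ at $0$ has modulus at least $1$.
\end{Lem}

\begin{proof}
The substitution $\zeta=i+\theta(\sigma-i)$ gives
\[
G_m(\sigma)=\frac{m}{(\sigma+i)^m}\int_0^1\theta^{m-1}\big(\theta(\sigma+i)+2i(1-\theta)\big)^{m-1}\dd\theta ,
\]
so there is no pole at $i$. If $|\sigma|\geq3$, then $|\sigma+i|\geq2$, and the convex combination of $\sigma+i$ and $2i$ in the integrand has modulus at most $|\sigma+i|$. Hence $|G_m(\sigma)|\leq|\sigma+i|^{-1}\leq1$.

The integral of $(1+\zeta^2)^{m-1}$ from $0$ to $\sigma$ is odd in $\sigma$. By \eqref{defG}, the even part of $G_m$ is therefore
\[
G_m(0)(1+\sigma^2)^{-m}=G_m(0)\sum_{j\geq0}(-1)^j\binom{m+j-1}{j}\sigma^{2j}.
\]
Finally, $|G_m(0)|=m\int_0^1(1-\theta^2)^{m-1}\dd\theta\geq m\int_0^1(1-\theta)^{m-1}\dd\theta=1$.
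\end{proof}

We now set
\begin{equation}\label{defphi}
\lambda_m=\Big(\frac{2(4m+1)}{n-1}\Big)^{1/2},\qquad\varphi_m=z^{2m}G_m(\lambda_mw).
\end{equation}
The function $\varphi_m$ is holomorphic in $\C^n$ outside the hypersurface $w=-i/\lambda_m$. It is real-analytic on all of $\R^n$, because $\Im w\geq0$ there. Lemma~\ref{reduction} with $k=2m$ and \eqref{odeG} give
\begin{equation}\label{Qphi}
Q\varphi_m=2i(n-1)\,m\lambda_m\,z^{2m}.
\end{equation}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

We first test the equation against the functions $\varphi_m$, which proves (1) and (2). We then prove a Gevrey regularity theorem for compactly supported solutions of $Qu=g$, and deduce (3) by duality.

\subsection{A right-hand side with no solution}

Let $j_m=m\lceil\log(m+1)\rceil$ and define
\begin{equation}\label{deff}
f(h)=\sum_{m=1}^\infty\lambda_m^{-2j_m}\,\frac{\del_z^{2m}T^{2j_m}h(0)}{(2m)!\,(2j_m)!}.
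\end{equation}

\noindent{\bf Step 1: The regularity of $f$.}
Let $1\leq s<3/2$ and $R>0$, and suppose that $|\del^\alpha h(0)|\leq R^{|\alpha|}|\alpha|!^s$ for all $\alpha$. Put $N_m=2m+2j_m$. The $m$-th term of \eqref{deff} has modulus at most
\[
\lambda_m^{-2j_m}(2R)^{N_m}N_m!^{\,s-1}.
\]
As $m\to\infty$ we have $j_m/N_m\to1/2$ and $\log(\lambda_m^2)/\log N_m\to1$. The logarithm of the last expression is therefore
\[
\big(s-\tfrac32+o(1)\big)N_m\log N_m ,
\]
and the series is bounded by a constant that depends only on $s$, $R$ and $n$. Thus $f\in\OO'(\{0\})$, and $f\in\DD'_s(\R^n)$ for $1<s<3/2$.

\medskip
\noindent{\bf Step 2: A lower bound.}
Expand $\varphi_m$ as a power series in $z,\bar z,y,t$. The functional $f$ sees only the monomials that contain neither $\bar z$ nor $y$, and their sum is $z^{2m}G_m(\lambda_mt)$. So only the $m$-th term of \eqref{deff} contributes to $f(\varphi_m)$, and it equals the coefficient of $\sigma^{2j_m}$ in $G_m$. By Lemma~\ref{lemG},
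\begin{equation}\label{lower}
|f(\varphi_m)|\geq1\qquad\text{for every }m .
\end{equation}

\noindent{\bf Step 3: The contradiction.}
Suppose that $Pu=f$ for some $u\in\BB(B_r)$. By restriction we may assume that $r<1/2$. The origin is the only real zero of $w$. Hence there are $\delta,c>0$ such that
\[
|z|\leq\tfrac12\quad\text{on }(\overline{B_r})_\delta,\qquad|w|\geq c\quad\text{on }(\del B_r)_\delta .
\]
As soon as $c\lambda_m\geq3$, Lemma~\ref{lemG} shows that $\varphi_m$ is holomorphic on $(\del B_r)_\delta$ and bounded there by $4^{-m}$. Since $\tr P=Q$, Lemma~\ref{duality} and \eqref{Qphi} give
\[
|f(\varphi_m)|\leq C(m\lambda_m+1)4^{-m}\longrightarrow0 .
\]
This contradicts \eqref{lower} and proves (1).

The lower bound for $|w|$ near $\del B_r$ holds for every $r>0$, and the series $z^{2m}G_m(\lambda_mt)$ diverges for $z\neq0$ and $|t|>1/\lambda_m$. So $(\varphi_m)$ is a pinching sequence for $Q$, and (2) follows from Proposition~\ref{meagre}.

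\subsection{Gevrey estimates}

For $v\in C^\infty_c(\R^n)$ put $\NN(v)^2=\sum_j\|V_jv\|^2$.

\begin{Lem}\label{energy}
There are $r_0\in(0,1)$ and $C>0$ such that, for all $v\in C_c^\infty(B_{r_0})$,
\begin{gather}
\|v\|\leq C\NN(v),\qquad\NN(v)^2\leq2|(Qv,v)|,\label{en1}\\
\|zTv\|\leq C\,\NN(v)^{2/3}\NN(Tv)^{1/3}.\label{en2}
\end{gather}
\end{Lem}

\begin{proof}
Since $\tr V_1=-V_1$ and $V_1x_1=1$, we have $\|v\|^2=-2\Re(x_1v,V_1v)$, whence $\|v\|\leq2r_0\NN(v)$. Integration by parts gives
\[
\NN(v)^2=-(Qv,v)-\sum_j\big(V_jv,(\operatorname{div}V_j)v\big)\leq|(Qv,v)|+Cr_0\NN(v)^2,
\]
with $C$ independent of $r_0<1$. This proves \eqref{en1} for small $r_0$.

The fields $V_1,V_2$ are skew-symmetric and commute with $T$, and $4T=-[V_1,V_2]$. Hence
\begin{equation}\label{en3}
4\|Tv\|^2=(V_2v,V_1Tv)-(V_1v,V_2Tv)\leq\NN(v)\NN(Tv).
\end{equation}
Substituting $\del_z=L-i\bar zT$ and $\del_{\bar z}=\overline L+izT$ in the definition of $M$, we obtain
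\begin{equation}\label{module}
M-wL+2i\bar z^2\,\overline L+i\bar z\;y\cdot\del_y=2\bar z\,(|z|^2-it)\,T .
\end{equation}
The left-hand side is a combination of the $V_j$ with polynomial coefficients, so $\||z|^3Tv\|\leq C\NN(v)$. H\"older's inequality gives $\|zTv\|\leq\||z|^3Tv\|^{1/3}\|Tv\|^{2/3}$, and \eqref{en2} follows from \eqref{en3}.
\end{proof}

The next proof follows the usual $L^2$ method for Gevrey regularity, as in \cite{DZ,BT}. No cutoff functions are needed, because the solution has compact support.

\begin{Pro}\label{gevrey}
Let $s\geq3/2$ and let $K\subset B_{r_0}$ be compact. If $u\in L^2(\R^n)$ is supported in $K$ and $Qu\in G^s_0(K)$, then $u\in G_0^s(K)$.
\end{Pro}

\begin{proof}
By H\"ormander's theorem $u$ is smooth. Put $e_N=\NN(T^Nu)$. All the $V_j$ commute with $T$ except $V_3$ and $V_4$, for which
\[
R_3:=[T,V_3]=V_1-4x_2T,\qquad R_4:=[T,V_4]=V_2+4x_1T .
\]
The fields $R_3,R_4$ are skew-symmetric and commute with $T$. For $N\geq1$ and $j=3,4$ it follows that $[T^N,V_j]=NR_jT^{N-1}$ and
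\[
[T^N,V_j^2]=NV_jR_jT^{N-1}+NR_jT^{N-1}V_j .
\]
Write $h_j=R_jT^{N-1}u$. Moving $V_j$ across the inner product in the first term, and $R_j$ and one factor $T$ in the second, we get
\begin{align*}
\big([T^N,V_j^2]u,T^Nu\big)&=N\big(h_j,\tr V_jT^Nu\big)+N\big(T^NV_ju,h_j\big)\\
&=N\big(h_j,\tr V_jT^Nu\big)+N\big(V_jT^Nu,h_j\big)+N^2\|h_j\|^2 .
\end{align*}
Let $b_N=\|h_3\|+\|h_4\|$. Applying \eqref{en1} to $T^Nu$ we obtain, with constants independent of $N$,
\[
e_N^2\leq C\big(\|T^NQu\|e_N+Nb_Ne_N+N^2b_N^2\big),
\]
and therefore $e_N\leq C(\|T^NQu\|+Nb_N)$. The formulas for $R_3,R_4$ and \eqref{en2}, applied to $T^{N-1}u$, give
\[
b_N\leq C\big(e_{N-1}+e_{N-1}^{2/3}e_N^{1/3}\big).
\]
By Young's inequality, $Ne_{N-1}^{2/3}e_N^{1/3}\leq\varepsilon e_N+C_\varepsilon N^{3/2}e_{N-1}$ for every $\varepsilon>0$. Taking $\varepsilon$ small, we conclude that
\begin{equation}\label{recursion}
e_N\leq C\big(\|T^NQu\|+N^{3/2}e_{N-1}\big).
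\end{equation}

By hypothesis $\|T^NQu\|\leq C_1^{N+1}N!^s$ for some $C_1$. Since $s\geq3/2$, \eqref{recursion} shows that $e_N/N!^s$ grows at most geometrically. Hence $\|T^Nu\|\leq C_2^{N+1}N!^s$. If $\tau$ is the variable dual to $t$, the Fourier transform of $u$ then satisfies
\[
|\tau|^N|\widehat u|\leq C_3^{N+1}N!^s\qquad\text{for every }N ,
\]
so $WF_s(u)\subset\{\tau=0\}$. On the other hand, \eqref{ellreg} gives $WF_s(u)\subset\Char Q$. A covector that annihilates $T$, $V_1$, $V_2$ and all the $\del_{y_l}$ is zero, so $\Char Q$ does not meet $\{\tau=0\}$. Thus $WF_s(u)$ is empty and $u\in G_0^s(K)$.
\end{proof}

\subsection{Solvability in ultradistributions}

We finish with a standard closed range argument; compare \cite{Ar}. Let $s\geq3/2$ and let $f$ be an ultradistribution of order $s$ near the origin. Choose $r<r_0$ such that $f$ is defined near $K=\overline{B_r}$. By \eqref{en1},
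\begin{equation}\label{L2}
\|v\|\leq C\|Qv\|,\qquad v\in G_0^s(K),
\end{equation}
so $Q$ is injective on $G^s_0(K)$.

Its range is closed. Indeed, let $g$ belong to the closure of the range in $G_0^s(K)$. Since $G^s_0(K)$ embeds continuously in $L^2$, there are $v_k\in G_0^s(K)$ with $Qv_k\to g$ in $L^2$. By \eqref{L2}, $v_k$ converges in $L^2$ to a function $v$ supported in $K$, and $Qv=g$. Proposition~\ref{gevrey} shows that $v\in G_0^s(K)$.

A closed subspace of a DFS space is a DFS space \cite{Ko67}, and the open mapping theorem holds between such spaces. Hence $Qv\mapsto f(v)$ is a continuous linear form on the range of $Q$. By the Hahn--Banach theorem it extends to a continuous linear form $u$ on $G_0^s(K)$. This form defines an element of $\DD'_s(B_r)$, and the identity $u(Qv)=f(v)$ says that $Pu=f$ in $B_r$. This proves (3) and completes the proof of Theorem~\ref{main}. \qed

\section{A hypoelliptic operator in the plane}\label{secplane}

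In this section the coordinates are $(x,t)\in\R^2$, and we redefine
\begin{gather*}
w=t+ix^2,\qquad T=\del_t,\qquad X_1=\del_x,\qquad X_2=2xT,\qquad L=X_1+iX_2,\\
H=X_1^2+X_2^2,\qquad E=x\del_x+2t\del_t .
\end{gather*}
Thus $H$ is the Grushin operator, $[X_1,X_2]=2T$ and $\tr E=-E-3$.

\begin{Teo}\label{plane}
The formally self-adjoint operator
\[
P_2=\tr E\,H^2E-H^3+T^4
\]
is hypoelliptic in $\R^2$ and is not locally solvable in $\BB$ at the origin.
\end{Teo}

\subsection{Failure of solvability}

We construct a pinching sequence for $\tr P_2=P_2$. We have
\[
\overline Lw=0,\quad[\overline L,L]=4iT,\quad H=L\overline L+2iT,\quad[E,L]=-L,\quad Ew=2w .
\]
Consequently, for a holomorphic function $F=F(w)$,
\begin{equation}\label{ladder}
\begin{gathered}
\overline LL^jF=4ijL^{j-1}F',\qquad HL^jF=2i(2j+1)L^jF',\\
TL^jF=L^jF',\qquad EL^jF=L^j(2wF'-jF).
\end{gathered}
\end{equation}
Take $j=2m$, and put $\nu=4m+1$ and $\Theta=2w\del_w-2m$. Since $(\Theta+3)\del_w^2=\del_w^2(\Theta-1)$, the identities \eqref{ladder} give
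\[
P_2L^{2m}F=L^{2m}\del_w^2\Big[4\nu^2\Theta(\Theta-1)+8i\nu^3\del_w+\del_w^2\Big]F .
\]
In the variable $\sigma=4\nu w$, the operator in brackets is $16\nu^2J_m$, where
\[
J_m=(1+\sigma^2)\del_\sigma^2+\big((\tfrac12-2m)\sigma+2i\nu^2\big)\del_\sigma+m(m+\tfrac12).
\]

\begin{Lem}\label{hypergeometric}
The equation $J_mG=\sigma^m$ has a solution that is holomorphic in $\C\setminus\{-i\theta:\theta\geq1\}$ and whose Taylor series at $0$ has radius of convergence $1$.
\end{Lem}

\begin{proof}
The finite singular points of $J_m$ are $\pm i$, and they are regular. For a formal series $G=\sum a_l(\sigma-i)^l$, the coefficient of $(\sigma-i)^l$ in $J_mG$ is a multiple of $a_l$ plus
\[
i(l+1)\big(2l+\tfrac12-2m+2\nu^2\big)a_{l+1}.
\]
The factor in front of $a_{l+1}$ never vanishes. So there is a formal solution, and it converges because the singular point is regular. It continues holomorphically to the simply connected domain in the statement, which contains no other singular point.

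Write $G=\sum g_l\sigma^l$ near $0$. The equation reads
\begin{equation}\label{coeff}
(l-m)(l-m-\tfrac12)g_l+2i\nu^2(l+1)g_{l+1}+(l+1)(l+2)g_{l+2}=
\begin{cases}1,&l=m,\\0,&l\neq m.\end{cases}
\end{equation}
Suppose that the radius of convergence exceeds $1$. Then $G$ is holomorphic at both singular points, hence entire. For $l>m$, \eqref{coeff} gives $|g_l|\leq C(|g_{l+1}|+|g_{l+2}|)$ with $C$ independent of $l$. By iteration,
\[
|g_l|\leq(2C)^q\sup_{k\geq l+q}|g_k|\qquad\text{for every }q\geq1 .
\]
The right-hand side tends to $0$ as $q\to\infty$, since $G$ is entire. Thus $g_l=0$ for all $l>m$, and \eqref{coeff} with $l=m$ becomes $0=1$.
\end{proof}

With this $G$, let $F_m(w)=G(4\nu w)$ and $\psi_m=L^{2m}F_m$. The function $\psi_m$ is real-analytic on $\R^2$, and $P_2\psi_m$ is a polynomial. For $r>0$ the compact set $w(\del B_r)$ is disjoint from the closed ray $\{-i\theta:\theta\geq0\}$. So all the $\psi_m$ are holomorphic in one complex neighborhood of $\del B_r$. Finally, by \eqref{ladder},
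\[
\overline L^{2m}\psi_m=(4i)^{2m}(2m)!\,F_m^{(2m)}(w).
\]
Restricting to $x=0$, we see that $\psi_m$ is not holomorphic on any polydisc centered at $0$ with radius greater than $1/(4\nu)$. Hence $(\psi_m)$ is a pinching sequence, and Proposition~\ref{meagre} applies.

\subsection{Hypoellipticity}

We use Kohn's commutator method \cite{Kohn}. Let $X_I$ denote a product of $|I|$ factors taken from $X_1,X_2$, and consider the finite sets of operators
\begin{align*}
\mathcal W&=\{X_I:|I|\leq3\}\cup\{X_IE:|I|\leq2\}\cup\{T,T^2\},\\
\mathcal W'&=\{X_I:|I|\leq2\}\cup\{X_IE:|I|\leq1\}\cup\{T\}.
\end{align*}
If $W'\in\mathcal W'$, then $W'$, $X_1W'$ and $X_2W'$ lie in the linear span of $\mathcal W$. So do
\[
S_1=HE,\qquad S_2=X_1H,\qquad S_3=X_2H,\qquad S_4=T^2,
\]
and $P_2=\sum_k\tr S_kS_k$. We write $\mathcal M(v)=\sum_{W\in\mathcal W}\|Wv\|$, and we denote by $\mathcal H^\kappa$ the Sobolev space of order $\kappa$, with norm $\|\cdot\|_\kappa$.

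\medskip
\noindent{\bf Step 1: A priori estimates.}
For $g\in C_c^\infty(\R^2)$ we have
\begin{gather}
\|g\|_{1/2}\leq C\big(\|g\|+\|X_1g\|+\|X_2g\|\big),\label{gr1}\\
\sum_{|I|=2}\|X_Ig\|\leq C\|Hg\|,\qquad\sum_{|I|=3}\|X_Ig\|\leq C\big(\|X_1Hg\|+\|X_2Hg\|\big).\label{gr2}
\end{gather}
After a Fourier transformation in $t$ and a dilation in $x$, these follow from the harmonic oscillator inequalities $\|x^a\del_x^bh\|\leq C\|(x^2-\del_x^2)^{k/2}h\|$ for $a+b\leq k$. If $g$ is supported in a fixed compact set, we also have $\|g\|\leq C\|X_1g\|$. Applying these estimates to $v$, $Ev$ and their derivatives, we obtain, for $v$ supported in a fixed compact set,
\begin{equation}\label{coercive}
\mathcal M(v)^2\leq C\sum_k\|S_kv\|^2,\qquad\|W'v\|_{1/2}\leq C\mathcal M(v)\quad(W'\in\mathcal W').
\end{equation}

\noindent{\bf Step 2: Commutators.}
Let $U$ be open and let $\chi,\tilde\chi\in C_c^\infty(U)$, with $\tilde\chi=1$ near the support of $\chi$. The smoothing operators
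\[
A=A_{\kappa,\varepsilon}=\tilde\chi\,(1-\Delta)^{\kappa/2}e^{\varepsilon\Delta}\chi,\qquad0<\varepsilon<1,
\]
form a bounded family of pseudodifferential operators of order $\kappa$. If $Ag$ stays bounded in $L^2$ as $\varepsilon\to0$, then $\chi g\in\mathcal H^\kappa$. Applying \eqref{gr1} to $Ag$ shows that
\begin{equation}\label{gain}
g,\ X_1g,\ X_2g\in\mathcal H^\kappa_{\rm loc}(U)\quad\Longrightarrow\quad g\in\mathcal H^{\kappa+1/2}_{\rm loc}(U).
\end{equation}
Each $W\in\mathcal W$ is a product of vector fields, and deleting one or more of its factors leaves an element of $\mathcal W'$. Commuting with a vector field preserves the order. Hence
\begin{equation}\label{comm}
[W,A]=\sum_{W'\in\mathcal W'}A_{W,W'}W',
\end{equation}
where the $A_{W,W'}$ are bounded families of order $\kappa$ whose kernels are supported in a fixed compact subset of $U\times U$. The same holds for the adjoint $A^*$.

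\medskip
\noindent{\bf Step 3: Iteration.}
Let $u\in\DD'(U)$ and $P_2u\in C^\infty(U)$. After shrinking $U$, there is $\kappa$ such that
\begin{equation}\label{hyp}
Wu\in\mathcal H^\kappa_{\rm loc}(U)\qquad\text{for all }W\in\mathcal W .
\end{equation}
By \eqref{gain}, $W'u\in\mathcal H^{\kappa+1/2}_{\rm loc}(U)$ for all $W'\in\mathcal W'$. Take $A=A_{\kappa+1/2,\varepsilon}$ and $v=Au$. By \eqref{comm}, $[W,A]u$ is bounded in $L^2$ uniformly in $\varepsilon$. We have
\[
\sum_k\|S_kv\|^2=(AP_2u,v)+\sum_k\big([S_k,A]u,S_kv\big)+\sum_k\big(S_ku,[A^*,S_k]v\big).
\]
The first two terms on the right are bounded by $C\mathcal M(v)$. By \eqref{comm} for $A^*$, the last one is a sum of terms $(A'S_ku,W'v)$, where $A'$ is a bounded family of order $\kappa+1/2$. By \eqref{hyp} and \eqref{coercive}, each of these is at most
\[
\|A'S_ku\|_{-1/2}\|W'v\|_{1/2}\leq C\mathcal M(v).
\]
Now \eqref{coercive} gives $\mathcal M(v)\leq C$, uniformly in $\varepsilon$. So $AWu=Wv-[W,A]u$ is bounded in $L^2$. As $\chi$ is arbitrary, \eqref{hyp} holds with $\kappa+1/2$ in place of $\kappa$. Since the identity belongs to $\mathcal W$, induction shows that $u$ is smooth. This completes the proof of Theorem~\ref{plane}. \qed

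\section{Final comments}

\subsection{The origin is the only point of non-solvability}

Let $Q$ and $P$ be as in \eqref{defP}. By \eqref{module}, the characteristic set of $Q$ consists of the nonzero multiples of $\mathrm dt$ over the $t$-axis, which is a symplectic manifold. Over the points of the axis with $t\neq0$, the principal symbol vanishes exactly to second order on this manifold. Since the step is two, the theorem of Treves \cite{Tr} and Tartakoff \cite{Ta} shows that $Q$ is analytic hypoelliptic there. Off the axis $Q$ is elliptic. By \cite{W03}, the transpose of an analytic hypoelliptic operator is locally solvable in hyperfunctions modulo real-analytic functions, and the Cauchy--Kovalevskaya theorem removes the error. Thus $P$ is locally solvable in $\BB$ at every point other than the origin.

\subsection{Two cases that remain}

The operator of Theorem~\ref{plane} is not a sum of squares of vector fields, and we do not know whether Corollary~\ref{pure} has an analogue for $n=2$. Also, the span of our vector fields does not have constant dimension. We do not know whether \eqref{sos} is always locally solvable in hyperfunctions when $X_1,\dots,X_d$ are linearly independent.

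\appendix
\section{Removing the lower order terms}

\begin{Lem}\label{normalform}
Let $V_1,\dots,V_d$ be real vector fields and let $b_1,\dots,b_d,c$ be real functions, all real-analytic near $0\in\R^n$. Assume that $(V_1x_1)(0)=1$ and $(V_jx_1)(0)=0$ for $j\geq2$, and put
\[
P=\sum_jV_j^2+\sum_jb_jV_j+c .
\]
Then, near the origin, there are positive real-analytic functions $a,\rho$ and an invertible real-analytic real matrix $S=(S_{jk})$ such that the vector fields $X_j=\sum_kS_{jk}V_k$ satisfy
\[
\sum_jX_j^2u=aP(\rho u).
\]
\end{Lem}

\begin{proof}
The hyperplane $x_1=0$ is noncharacteristic for $P$ at the origin. The Cauchy--Kovalevskaya theorem gives a real solution of $P\rho=0$ with $\rho=1$ and $\del_{x_1}\rho=0$ on $x_1=0$. Then
\[
\rho^{-1}P(\rho u)=\sum_jV_j^2u+\sum_j\beta_jV_ju,\qquad\beta_j=b_j+2\rho^{-1}V_j\rho .
\]

Let $E_{kl}$ be the $d\times d$ matrix units. For unknown real functions $\theta=(\theta_1,\dots,\theta_d)$ put
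\[
O=\exp\Big(\sum_{l=2}^d\theta_l(E_{1l}-E_{l1})\Big),\qquad S=e^{\theta_1}O .
\]
The matrix $O$ is orthogonal, so
\[
\sum_jX_j^2=e^{2\theta_1}\bigg[\sum_kV_k^2+\sum_l\Big(V_l\theta_1+\sum_k\big(O^{-1}V_kO\big)_{kl}\Big)V_l\bigg],
\]
where $V_kO$ is the entrywise derivative. It is therefore enough to solve
\begin{equation}\label{CK}
V_l\theta_1+\sum_k\big(O^{-1}V_kO\big)_{kl}=\beta_l,\qquad l=1,\dots,d .
\end{equation}
This is a real-analytic quasilinear first order system of $d$ equations for $d$ unknowns. At the origin and for $\theta=0$, the only derivative in $x_1$ that occurs in the $l$-th equation is $\del_{x_1}\theta_l$, with coefficient $1$. So \eqref{CK} can be solved for $\del_{x_1}\theta$ nearby, and the Cauchy--Kovalevskaya theorem gives a real-analytic solution with $\theta=0$ on $x_1=0$. The lemma follows with $a=e^{2\theta_1}/\rho$.
\end{proof}

\end{document}
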